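\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\logic}[1]{\textsf{\upshape #1}}
\newcommand{\FO}{\logic{FO}}
\newcommand{\RFO}{\logic{RFO}}
\newcommand{\coRFO}{\logic{co-RFO}}
\newcommand{\BPFO}{\logic{BPFO}}
\newcommand{\Cinf}{\logic{C}^\omega_{\infty\omega}}
\newcommand{\Ck}{\logic{C}^k_{\infty\omega}}
\newcommand{\PSAT}{\mathcal{PSAT}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\phi}{\varphi}
\newcommand{\pad}{\phi_{\mathrm{pad}}}
\newcommand{\asg}{\phi_{\mathrm{asg}}}
\newcommand{\sat}{\phi_{\mathrm{sat}}}

\title{Randomised First-Order Logic and Padded Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
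Eickmeyer and Grohe proved that randomised first-order logic, with
one-sided error on either side, defines a query that is not definable in
$\Cinf$, the infinitary counting logic with finitely many variables. We
give a short, self-contained proof of this theorem. The query is
satisfiability of CNF formulas that are padded with tautological clauses.
A random relation supplies one truth assignment, and the tautologies let a
first-order quantifier reach all the others. Undefinability in $\Cinf$
follows by one induction on formulas.
\end{abstract}

\section{Introduction}

Random bits are widely expected to add nothing to the power of
polynomial-time decision procedures. For logics on finite structures the
situation is different. Eickmeyer and Grohe~\cite{eg11} gave first-order
sentences access to random relations and obtained logics $\RFO$, $\coRFO$
and $\BPFO$, modelled on the classes $\logic{RP}$, $\logic{co-RP}$ and
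$\logic{BPP}$. Their main theorem states that some query is definable in
both $\RFO$ and $\coRFO$, but not in $\Cinf$. Hence randomisation strictly
strengthens every logic between $\FO$ and $\Cinf$, including fixed-point
logic with counting.

Their query consists of the twisted Cai--F\"urer--Immerman (CFI) graphs
over connected $3$-regular graphs, each attached to a Boolean algebra with
ordered atoms and a parity predicate. To define it, they axiomatise these
structures, connectivity included, choose a vertex from each pair by
comparing random bit strings, and count odd gadgets and twisted edges
modulo two. For undefinability they appeal to the lower bound
of~\cite{cfi92}, which uses a pebble game and $3$-regular graphs without
small separators.

We prove the same theorem with a different query, for which none of this
machinery is needed. Call a CNF formula \emph{padded} if, for every
non-empty set $Y$ of its variables, it contains two copies of the clause
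$\bigvee_{y\in Y}(y\vee\neg y)$. These tautologies do three jobs.
\begin{itemize}
\item They make the structure so large that, if each element draws a random
  set of literals, some element is likely to draw a truth assignment.
\item They list the ways in which two assignments can differ. Given one
  assignment, we can therefore quantify over all assignments by
  quantifying over clauses.
\item They are unchanged when a variable is exchanged with its negation,
  which is the only symmetry that the lower bound uses.
\end{itemize}
The randomised sentence can now simply say that a satisfying assignment
exists. Since it works for arbitrary padded formulas, we are free to take
our hard instances from complete graphs, where the lower bound has a proof
of a few lines. No result from the literature is used in the proof.

\subsection*{Related work}

The closest work is \cite[Section~4.1]{eg11}, and we know of no earlier
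proof of the theorem by another route. We keep its plan of using a random
binary relation to choose from pairs in an exponentially enlarged
structure. Eickmeyer and Grohe in turn relate their construction to one of
Dawar, Hella and Kolaitis~\cite{dhk95}. Simulating set quantifiers by a
first-order axiomatised power set is familiar from Gurevich's example for
order-invariant logic; see~\cite{sch13}.

Apart from the padding, our hard instances are Tseitin's
formulas~\cite{tse68}. Their connection with CFI graphs and counting logic
is well known \cite{abd09,bg15}. The idea of moving a parity defect away
from the elements under inspection is due to Cai, F\"urer and
Immerman~\cite{cfi92}, and Lemma~\ref{lem:ind} is a form of their argument
without games. Complete base graphs appear in Otto~\cite{otto97} and in
Blass, Gurevich and Shelah~\cite{bgs02}. The latter also pad CFI graphs to
make exhaustive search affordable, in their case in choiceless polynomial
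time. Our contribution is the choice of query, with tautologies as padding,
and the short randomised definition that it permits.

\section{Preliminaries}

\subsection{Structures and Queries}

All structures are finite and relational, and $V(A)$ is the universe
of~$A$. A (Boolean) \emph{query} is an isomorphism-closed class of
structures of one finite vocabulary. For a binary relation $E$ we put
$E[a]:=\{b\mid(a,b)\in E\}$. We write $[n]$ for $\{1,\dots,n\}$, $\sd$ for
symmetric difference and $\oplus$ for exclusive or.

\subsection{Logics}

First-order logic is denoted by $\FO$. The formulas of $\Ck$ use only $k$
variables, which may be requantified. They are built from atomic formulas
by negation, conjunctions and disjunctions of arbitrary sets of formulas,
and the quantifiers $\exists^{\ge t}y$ (``for at least $t$ elements $y$'')
for natural numbers~$t$. The logic $\Cinf$ is the union of the $\Ck$ over
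all~$k$.

\section{Randomised logics}

We recall the definitions of~\cite{eg11} for sentences. Let $\tau$ and
$\rho$ be disjoint vocabularies. A \emph{random expansion} $X$ of a
$\tau$-structure $A$ interprets the symbols of $\rho$ by including each
tuple in each relation independently with probability~$1/2$. For a
first-order sentence $\phi$ of vocabulary $\tau\cup\rho$, let
$p_\phi(A):=\Pr(X\models\phi)$.

\begin{defi}
Let $\mathcal Q$ be a query of vocabulary $\tau$. The sentence $\phi$
\emph{defines $\mathcal Q$}
\begin{enumerate}
\item \emph{in $\RFO$} if $p_\phi(A)>2/3$ for all $A\in\mathcal Q$ and
  $p_\phi(A)=0$ for all other $\tau$-structures;
\item \emph{in $\coRFO$} if $p_\phi(A)=1$ for all $A\in\mathcal Q$ and
  $p_\phi(A)<1/3$ for all other $\tau$-structures.
\end{enumerate}
\end{defi}

\noindent
In either case $\phi$ also defines $\mathcal Q$ in $\BPFO$, where the two
requirements are $p_\phi(A)>2/3$ and $p_\phi(A)\le1/3$.

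\section{Separating $\RFO$ and $\coRFO$ from $\Cinf$}

\begin{thm}[{Eickmeyer and Grohe \cite[Theorem~4.1]{eg11}}]\label{thm:main}
Some query is definable both in $\RFO$ and in $\coRFO$, and is not
definable in $\Cinf$.
\end{thm}

We describe the query first and then prove the two halves of the theorem.
Let $\tau=\{N,E\}$, with both symbols binary. Read $Nab$ as ``$b$ is the
negation of $a$'' and $Ecb$ as ``the clause $c$ contains~$b$''.

\begin{defi}
A $\tau$-structure is \emph{padded} if the following conditions hold.
\begin{enumerate}
\item[(P1)] $N$ is a matching: it is symmetric and irreflexive, and
  $|N[a]|\le1$ for all~$a$. We call the sets $\{a,b\}$ with $(a,b)\in N$
  \emph{pairs} and their elements \emph{literals}.
\item[(P2)] Every union of pairs, including $\emptyset$, is equal to $E[c]$
  for at least two elements~$c$.
\end{enumerate}
An \emph{assignment} is a set of literals containing exactly one element of
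each pair. It is \emph{satisfying} if it meets every non-empty set $E[c]$.
The query $\PSAT$ is the class of padded structures that have a satisfying
assignment.
\end{defi}

\subsection{$\PSAT$ is definable in $\RFO$ and $\coRFO$}

\begin{lem}\label{lem:upper}
$\PSAT$ is definable in $\RFO$ and in $\coRFO$, with a single binary random
relation~$R$.
\end{lem}

\begin{proof}
The padded structures are defined by a first-order sentence $\pad$. Indeed,
(P1) is first-order. Given (P1), induction on the number of pairs in a
union shows that (P2) is equivalent to the following first-order statement:
at least two elements $d$ have $E[d]=\emptyset$, and whenever $E[c]$ is a
union of pairs and $\{a,b\}$ is a pair, at least two elements $d$ have
$E[d]=E[c]\cup\{a,b\}$.

Let $A$ be padded, let $L$ be its set of literals, and let $X$ be a random
expansion of $A$ by~$R$. The formula
$\theta(x,y,z):=(Rxz\oplus Eyz)\wedge\exists u\,Nzu$ says that
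$z\in(R[x]\sd E[y])\cap L$. Put
\begin{align*}
\asg(x)&:=\forall z\forall z'\,\big(Nzz'\to(Rxz\oplus Rxz')\big),\\
\sat(x)&:=\exists y\,\Big(\forall z\forall z'\,
   \big(Nzz'\to(\theta(x,y,z)\oplus\theta(x,y,z'))\big)\\
 &\qquad\qquad\wedge\forall y'\,\big((\exists z\,Ey'z)\to
   \exists z\,(Ey'z\wedge\theta(x,y,z))\big)\Big).
\end{align*}
Thus $\asg(x)$ says that $R[x]\cap L$ is an assignment, and $\sat(x)$ says
that $(R[x]\sd E[y])\cap L$ is a satisfying assignment for some~$y$. For
every $a$ with $X\models\asg[a]$ we have
\begin{equation}\label{eq:key}
X\models\sat[a]\iff A\in\PSAT.
\end{equation}
The forward implication is immediate. For the converse, let $S$ be a
satisfying assignment. The symmetric difference of two assignments is a
union of pairs, so (P2) gives an element $c$ with $E[c]=(R[a]\cap L)\sd S$.
Then $(R[a]\sd E[c])\cap L=S$, as required.

Let $m$ be the number of pairs. Each element satisfies $\asg$ with
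probability $2^{-m}$, independently of the others, and by (P2) there are at
least $2^{m+1}$ elements. So the probability $q$ that no element satisfies
$\asg$ is at most
\[
(1-2^{-m})^{2^{m+1}}\le\exp(-2)<1/3 .
\]
Now consider the sentences
\[
\phi_\exists:=\pad\wedge\exists x\,\big(\asg(x)\wedge\sat(x)\big),
\qquad
\phi_\forall:=\pad\wedge\forall x\,\big(\asg(x)\to\sat(x)\big).
\]
Both have probability $0$ on structures that are not padded. On a padded
structure $A$, by \eqref{eq:key}, their respective probabilities are $1-q$
and $1$ if $A\in\PSAT$, and $0$ and $q$ otherwise. Hence $\phi_\exists$
defines $\PSAT$ in $\RFO$, and $\phi_\forall$ defines it in $\coRFO$.
\end{proof}

\subsection{$\PSAT$ is not definable in $\Cinf$}

Fix $k\ge2$ and consider the complete graph on $[n]$, where $n:=k+1$. For
each edge $e$ take a pair of literals $\{(e,0),(e,1)\}$. An assignment then
amounts to a function from the edges to $\{0,1\}$. For a vertex $u$ and a
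function $f$ from the edges containing $u$ to $\{0,1\}$, we call
\[
\{(e,1-f(e))\mid u\in e\}
\]
a \emph{clause at $u$}. It is \emph{even} or \emph{odd} according to the
parity of $\sum_{e\ni u}f(e)$. An assignment misses this clause if and only
if it extends~$f$. Since $n\ge3$, clauses at different vertices are
different sets.

For $v\in\{0,1,\dots,n\}$, the universe of the structure $A_v$ is the
disjoint union of
\begin{itemize}
\item the literals $\ell$, with $E[\ell]=\emptyset$;
\item the odd clauses $C$ at all vertices $u\ne v$ and, if $v\ne0$, the
  even clauses $C$ at $v$, with $E[C]=C$;
\item two \emph{padding elements} $c_Z,c'_Z$ for every union of pairs $Z$,
  with $E[c_Z]=E[c'_Z]=Z$.
\end{itemize}
The relation $N$ matches $(e,0)$ with $(e,1)$. Every $A_v$ is padded.

Every assignment meets every non-empty union of pairs. So an assignment is
satisfying in $A_v$ exactly if, in the graph formed by the edges of
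value~$1$, every vertex $u\neq v$ has even degree and, if $v\ne0$, the
vertex $v$ has odd degree. For $v=0$ the all-zero assignment has this
property. For $v\ne0$ no assignment has it, because the degrees of a graph
have even sum. Therefore
\begin{equation}\label{eq:sat}
A_0\in\PSAT\qquad\text{and}\qquad A_1,\dots,A_n\notin\PSAT.
\end{equation}

For $u\in[n]$, let the \emph{block} $B_u$ consist of all clauses at $u$, of
either parity, and all literals $(e,i)$ with $\min e=u$. The blocks are
pairwise disjoint, and padding elements lie in no block. For distinct
$v,w\in[n]$ we have:
\begin{enumerate}
\item[(a)] Deleting the elements of $B_v$ from $A_0$ and from $A_v$ leaves
  the same structure.
\item[(b)] There is an isomorphism $A_v\to A_w$ that keeps each element of
  a block in that block and fixes every element outside $B_v\cup B_w$.
\end{enumerate}
Property (a) holds by construction. For (b), exchange the two literals of
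the edge $\{v,w\}$, send each clause to its image under this exchange, and
fix all other literals and all padding elements. The exchange maps every
union of pairs onto itself. It reverses the parity of the clauses at $v$
and at $w$, and it fixes the clauses at all other vertices. So this map is
an isomorphism from $A_v$ to $A_w$ of the required kind.

\begin{lem}\label{lem:ind}
Let $\phi$ be a $\Ck$-formula, let $v\in[n]$, and let $\vec a$ assign
elements of $V(A_0)\setminus B_v$ to the free variables of $\phi$. Then
\[
A_0\models\phi[\vec a]\iff A_v\models\phi[\vec a].
\]
\end{lem}

\begin{proof}
We use induction on $\phi$, for all $v$ and $\vec a$ simultaneously. Atomic
formulas are covered by~(a), and the steps for negation, conjunction and
disjunction are immediate.

Let $\phi=\exists^{\ge t}y\,\psi$. As $y$ is not free in $\phi$, the tuple
$\vec a$ has at most $k-1=n-2$ entries. Hence it avoids a second block
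$B_w$ with $w\ne v$. For $i\in\{0,v,w\}$ let
\[
W_i:=\{b\in V(A_i)\mid A_i\models\psi[\vec a,b]\}.
\]
By the induction hypothesis for $v$, the sets $W_v$ and $W_0$ agree outside
$B_v$. By the induction hypothesis for $w$, the sets $W_w$ and $W_0$ agree
outside $B_w$, and in particular inside $B_v$. The isomorphism in (b) fixes
$\vec a$, so it maps $W_v\cap B_v$ onto $W_w\cap B_v$. Thus
\[
|W_v\setminus B_v|=|W_0\setminus B_v|
\qquad\text{and}\qquad
|W_v\cap B_v|=|W_w\cap B_v|=|W_0\cap B_v|.
\]
Adding these equations gives $|W_v|=|W_0|$, which proves the claim
for~$\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, $\PSAT$ is definable in $\RFO$ and in $\coRFO$.
For each $k\ge2$, the structures $A_0$ and $A_1$ satisfy the same
$\Ck$-sentences by Lemma~\ref{lem:ind}, while by \eqref{eq:sat} exactly one
of them belongs to $\PSAT$. So no sentence of $\Cinf$ defines $\PSAT$.
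\end{proof}

\section{Summary and Open Problems}

Padded satisfiability witnesses the theorem of Eickmeyer and Grohe with two
binary input relations and, as in their proof, one binary random relation.
The price of using complete graphs is size. Our structures for $k$
variables have $2^{\Theta(k^2)}$ elements, whereas the construction
of~\cite{eg11} over $3$-regular expanders gives $2^{O(k)}$. The theorem
makes no assertion about this size.

In both proofs the structure is exponentially larger than the set of pairs
from which the random relation has to choose, and the padding creates
elements of unbounded degree. Neither proof therefore tells us whether
$\BPFO$ is contained in $\Cinf$ on structures of bounded degree. For some
other restricted classes, such as equivalence relations, $\BPFO$ is known
to collapse to $\FO$~\cite{eic11}.

\end{document}
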